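\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{leftmargin=*,label=(\roman*),ref=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
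\newcommand{\su}[1]{^{\mathrm{#1}}}
\newcommand{\sub}[1]{_{\mathrm{#1}}}
\newcommand{\lR}{\lambda_{\mathrm{R}}}
\newcommand{\lS}{\lambda_{\mathrm{SO}}}
\newcommand{\sig}{\sigma^{\mathrm{s}}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\verti}[1]{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Chern}{Chern}

\title[Spin transport in a mobility gap and lack of quantisation]{Spin transport in a mobility gap and lack of quantisation in the Kane--Mele model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kubo spin conductivity of two-dimensional insulators which do not conserve the spin. For gapped periodic models with threefold rotation symmetry, Fresta and Marcelli proved that it deviates from the quantised value at most quadratically in the size $\lambda$ of the spin-non-conserving terms. We remove the symmetry and periodicity assumptions, and we determine what becomes of this law in a mobility gap. There it fails: the optimal general bound is linear in $\lambda$, in mean over the Fermi energy. For time-reversal symmetric models with an Anderson potential the deviation is $O(\lambda^2|\log\lambda|^c)$ at every Fermi energy, and a logarithm is necessary. We also prove that the spin conductivity of the standard Kane--Mele model is not quantised for almost every choice of the parameters, and that it is unbounded in both the trivial and the topological phase.
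\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hall conductivity of a two-dimensional insulator is an integer multiple of $\frac1{2\pi}$, in units where $e=\hbar=1$. This holds when the Fermi energy lies in a spectral gap and, more importantly for the explanation of the Hall plateaux, when it lies in a \emph{mobility gap}, that is, in an interval of localised states \cite{BES,AG,BGKS}. Time-reversal symmetric insulators have no Hall conductivity, but they carry a $\Z_2$ invariant, the Fu--Kane--Mele index \cite{KM,FKM,GP}. If the spin component $S_z$ is conserved, the spin Hall conductivity is quantised as well, and the index is the parity of the corresponding integer \cite{HK}. Spin-orbit couplings of Rashba type break this conservation law, and one would like to know how much of the quantisation survives.

Spin currents and Kubo formulas without spin conservation were analysed in \cite{SZXN,MaPaTa,MaPaTe}, and a bulk-interface correspondence in \cite{QZ}. Bounds on the deviation from quantisation which are linear in $[H,S_z]$ go back to \cite{Sch,MaPaTe}. The closest work to ours is that of Fresta and Marcelli \cite[Theorem 1.1]{FM}. For periodic, $2\pi/3$-rotation symmetric Hamiltonians on the honeycomb structure with a spectral gap, they proved that the deviation is at most quadratic in $[H,S_z]$. To show that this order is attained, they added a next-to-nearest-neighbour Rashba term to the Kane--Mele model and found a non-quantised jump of the conductivity at the phase transition. Two of the questions they leave open are the extension of their analysis to a mobility gap \cite[Section 1]{FM}, and the lack of quantisation in the Kane--Mele model itself \cite[Section 4.3]{FM}. In that model the jump is exactly quantised, and the expectation rests on numerical evidence \cite{MoUl}; see also \cite{GYH}.

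In this work we answer both questions. We consider short-range Hamiltonians $H$, periodic or random, on an arbitrary periodic structure. We write $H=H\su{sc}+H\su{snc}$, where $H\su{sc}$ commutes and $H\su{snc}$ anticommutes with $S_z$, and denote by $\sig_{ij}(H,\mu)$ the spin conductivity at Fermi energy $\mu$. The reference value $\sig_{ij}(H\su{sc},\mu)$ is quantised, see \eqref{eq:quantised}. We measure $H\su{snc}$ either in the norm $\verti{A}=\|A\|+\sum_j\|[A,X_j]\|$ of \cite{FM}, or by a number $\lambda\le\frac12$ bounding its matrix elements, see Assumption \ref{ass:M}. Our results can be summarised as follows.

\begin{theorem}\label{thm:intro}
\begin{enumerate}
\item\label{it:gap} If $\mu$ lies in a spectral gap of $H$ and of $H\su{sc}$, then, with no symmetry or smallness assumption and with an explicit constant,
\[
|\sig_{ij}(H,\mu)-\sig_{ij}(H\su{sc},\mu)|\le C\,\verti{[H,S_z]}^2 .
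\]
\item\label{it:mob} If a compact interval $I$ lies in a mobility gap of $H$ and of $H\su{sc}$, then $\sig_{ij}(H,\mu)$ exists for almost every $\mu\in I$, and
\[
\int_I|\sig_{ij}(H,\mu)-\sig_{ij}(H\su{sc},\mu)|\,\dd\mu\le C\lambda .
\]
The linear order is attained by time-reversal symmetric models.
\item\label{it:and} If moreover $H$ is time-reversal symmetric and contains an Anderson potential with bounded density, then $\sig_{ij}(H,\mu)$ exists for every $\mu\in I$, and
\[
|\sig_{ij}(H,\mu)-\sig_{ij}(H\su{sc},\mu)|\le C\lambda^2|\log\lambda|^{c}
\]
with a universal exponent $c$. The statement is false for $c<1$.
\item\label{it:KM} For the standard Kane--Mele model, $\sig_{12}\notin\frac1{2\pi}\Z$ for Lebesgue-almost all insulating values of the parameters. Every real number of modulus at least $\frac1{2\pi}$ is the spin conductivity both of a trivial and of a topological Kane--Mele insulator.
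\end{enumerate}
\end{theorem}

Part \ref{it:gap} is Theorem \ref{thm:gap}. The upper bounds in \ref{it:mob} and \ref{it:and} are Theorems \ref{thm:mobility} and \ref{thm:anderson}, and the lower bounds are Theorem \ref{thm:examples}. Part \ref{it:KM} is contained in Theorem \ref{thm:KM}, which also shows that the deviation in the Kane--Mele model is generically exactly quadratic in the Rashba coupling.

Let us comment on the proofs. Part \ref{it:gap} is a short form of the parity argument of \cite{FM}. The difficulty in a mobility gap is that the Kubo formula contains small denominators $E-E'$. For the charge current they cancel, because that current is a commutator with $H$; for the spin current they do not. We write the relevant part of the spin current as a commutator with $H\su{sc}$, by subtracting from the position operator its diagonal part in the localised eigenbasis. A related correction appears in the theory of edge currents of \cite{EGS}. The remaining singular term has a coefficient of order $\lambda$ and is integrable in $\mu$, which gives \ref{it:mob}. The loss of one order is caused by nearly degenerate localised states of opposite spin. With an Anderson potential such resonances are rare, by a Minami estimate \cite{Mi} for Kramers pairs which we prove by the method of Combes, Germinet and Klein \cite{CGK}. This gives \ref{it:and}. The use of Minami's estimate in a Kubo formula goes back to \cite{KLM}.

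For \ref{it:KM} we compute in closed form the limit of the lattice conductivity at large hopping, in both phases. We then show that, for a non-zero staggered potential, the two middle bands can touch only at the Dirac points, so that analyticity carries the information to the whole phase diagram. For zero staggered potential, the Kubo formula of the limiting continuum model was evaluated by Dyrda\l, Dugaev and Barna\'s \cite{DDB}, and we claim no priority for that case of formula \eqref{eq:Sigma}.

Some questions remain open. We do not determine the optimal power of the logarithm in \ref{it:and}, and we do not treat interacting electrons. We work throughout with the conventional spin current. For the models of \cite{FM}, which include the Kane--Mele model, it gives the same conductivity as the proper current of \cite{SZXN}, by \cite[Theorem 1.1(i)]{FM}. Outside that class we make no claim about the proper current.
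\medskip

\textbf{Structure of the paper}. Section \ref{sec:setting} introduces covariant operators and mobility gaps. Section \ref{sec:transport} defines the spin conductivity and proves the upper bounds. Section \ref{sec:lack} contains the examples which give the lower bounds, and the analysis of the Kane--Mele model. The probabilistic estimates for the Anderson potential are proved in Appendix \ref{app:levels}, and the Dirac integral is evaluated in Appendix \ref{app:dirac}.

\section{Covariant operators}\label{sec:setting}

Let $\Gamma\subset\R^2$ be a Bravais lattice whose unit cell has area $\mathfrak a$, let $\Cr$ be a union of finitely many translates of $\Gamma$, and let $C_1\subset\Cr$ contain one point of each translate. The Hilbert space is $\ell^2(\Cr)\otimes\C^2$, with basis $\delta_{xs}$, $x\in\Cr$, $s\in\{\uparrow,\downarrow\}$. We denote by $X_1,X_2$ the position operators, by $\chi_\Lambda$ the projection onto the sites in $\Lambda\subset\Cr$, and we set $S_z=\frac12\sigma_z$. The $2\times2$ blocks of a kernel $A$ are written $A(x,y)$ and their entries $A(xs,ys')$. Time reversal $\Theta$ is complex conjugation followed by $\ee^{\ii\pi\sigma_y/2}$. Since $\Theta^2=-1$, every vector $\psi$ is orthogonal to $\Theta\psi$.

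Let $\Gamma$ act ergodically on a probability space $(\Omega,\Prob)$. A random kernel is \emph{covariant} if $A_{\gamma\omega}(x+\gamma,y+\gamma)=A_\omega(x,y)$ for $\gamma\in\Gamma$; periodic operators correspond to a one-point $\Omega$. With $\jap{x}=1+|x|$, let $\Al$ be the set of covariant kernels such that
\[
\sup_{x,y}\,\jap{x-y}^n\|A(x,y)\|_{L^p(\Omega)}<\infty\qquad\text{for all }n,p<\infty .
\]
By H\"older's inequality $\Al$ is an algebra. It carries the derivations and the trace per unit volume
\[
\partial_jA:=\ii[A,X_j],\qquad \tau(A):=\frac1{\mathfrak a}\sum_{x\in C_1}\E\tr A(x,x).
\]
Covariance and absolute convergence give $\tau(AB)=\tau(BA)$, and clearly $\tau(\partial_jA)=0$. We set
\[
A\su{sc}:=\tfrac12(A+\sigma_zA\sigma_z),\qquad A\su{snc}:=\tfrac12(A-\sigma_zA\sigma_z)=[A,S_z]\sigma_z .
\]
Thus $A\su{snc}$ consists of the entries which flip the spin, and
\begin{equation}\label{eq:parity}
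\tau(AB)=\tau(A\su{sc}B\su{sc})+\tau(A\su{snc}B\su{snc}).
\end{equation}

A \emph{Hamiltonian} is a self-adjoint covariant operator such that, for some $K\ge1$ and almost surely,
\begin{equation}\label{eq:short}
|H(x,y)|\le K\ee^{-|x-y|/K}.
\end{equation}
It is \emph{time-reversal symmetric} if it commutes with $\Theta$ almost surely. Operator norms include the essential supremum over $\Omega$. We abbreviate
\[
V:=H\su{snc},\qquad H_u:=H\su{sc}+uV\quad(|u|\le1),
\]
so that $H_1=H$, $H_0=H\su{sc}$ and $\sigma_zH_u\sigma_z=H_{-u}$. All the $H_u$ satisfy \eqref{eq:short}.

\begin{lemma}\label{lem:smooth}
Suppose that $|V(x,y)|\le\lambda\ee^{-|x-y|/K}$. For every $n$ there are $N$ and $C$, independent of $\lambda$, such that for smooth $\phi$, $|u|\le1$ and $k=0,1,2$,
\[
|\partial_u^k\phi(H_u)(x,y)|\le C\lambda^k\|\phi\|_{C^N}\jap{x-y}^{-n}.
\]
\end{lemma}

\begin{proof}
For a multi-index $\alpha$, the Schur test gives $\|\partial^\alpha H_u\|\le C_\alpha$ and $\|\partial^\alpha V\|\le C_\alpha\lambda$. Duhamel's formula then gives $\|\partial^\alpha\partial_u^k\ee^{\ii tH_u}\|\le C_\alpha\lambda^k\jap{t}^{k+|\alpha|}$. Cut $\phi$ off outside a fixed interval containing the spectra, and use the Fourier inversion formula.
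\end{proof}

Let $\Pi$ be the spectral measure of $H$. For a Borel set $B$, let $Q_B(x,y)$ be the sum over $s,s'$ of the total variations on $B$ of the complex measures $\Pi(\cdot)(xs,ys')$. Let $Q_B\su{snc}(x,y)$ be the same sum restricted to $s\ne s'$. These \emph{eigenfunction correlators} are measures in $B$, symmetric in $x,y$, and bounded by $4$.

\begin{definition}\label{def:mobility}
A bounded open interval $\Delta$ is a \emph{mobility gap} of $H$, with constant $K$, if $\E\,Q_\Delta(x,y)\le K\ee^{-|x-y|/K}$ for all $x,y\in\Cr$.
\end{definition}

This is the form of dynamical localisation provided by the fractional moment method. It implies that the spectrum in $\Delta$ is almost surely pure point \cite[Chapter 7]{AW}.

\section{Spin transport}\label{sec:transport}

\subsection{The Kubo formula}

Let $\mu$ lie in a spectral gap or in a mobility gap $\Delta$ of $H$. The Fermi projection $P:=\Pi((-\infty,\mu])$ is a smooth function of $H$ plus a bounded function of $H$ supported in $\Delta$, so $P\in\Al$. Its linear response to an electric field in direction $j$, switched on at rate $\eta>0$, is
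\begin{equation}\label{eq:L}
L_\eta:=\ii\int_{-\infty}^0\ee^{\eta t}\,\ee^{\ii tH}[X_j,P]\ee^{-\ii tH}\,\dd t\in\Al .
\end{equation}
It is off-diagonal, meaning that $PL_\eta P=(1-P)L_\eta(1-P)=0$. An integration by parts gives
\begin{equation}\label{eq:liouville}
[H,L_\eta]=[X_j,P]+\ii\eta L_\eta .
\end{equation}
Since $V$ anticommutes with $S_z$, the conventional spin current is
\[
J\su{s}_i:=\tfrac12\big(S_z\,\partial_iH+\partial_iH\,S_z\big)=S_z\,\partial_iH_0 .
\]

\begin{definition}
The \emph{spin conductivity} is $\sig_{ij}(H,\mu):=\lim_{\eta\to0^+}\tau(J\su{s}_iL_\eta)$, whenever the limit exists.
\end{definition}

This is the definition of \cite{FM}. The operator $H\su{sc}$ is the direct sum of two spinless Hamiltonians, with Fermi projections $P^\uparrow$ and $P^\downarrow$, and its spin conductivity is half the difference of their charge conductivities. In a spectral or mobility gap, each of the latter exists and equals $\epsilon_{ij}/2\pi$ times an integer, the Chern number of the Fermi projection \cite{BES,AG,PS}. Here $\epsilon_{ij}$ is the antisymmetric symbol. Hence
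\begin{equation}\label{eq:quantised}
\sig_{ij}(H\su{sc},\mu)=\frac{\epsilon_{ij}}{2\pi}\cdot\frac{\Chern(P^\uparrow)-\Chern(P^\downarrow)}2 .
\end{equation}
If $H$ is time-reversal symmetric the two Chern numbers are opposite, and \eqref{eq:quantised} belongs to $\frac1{2\pi}\Z$.

\subsection{Spectral gap}

The following bound contains \cite[Theorem 1.1(ii)]{FM}, because $\verti{V}=\verti{[H,S_z]}$.

\begin{theorem}\label{thm:gap}
Let $H$ be a Hamiltonian, and let $\mu$ be at distance at least $d>0$ from the spectra of $H$ and $H\su{sc}$. With $v:=\max_j\|\partial_jH\su{sc}\|$,
\[
|\sig_{ij}(H,\mu)-\sig_{ij}(H\su{sc},\mu)|\le\tau(1)\Big(\frac{v^2\|V\|^2}{d^4}+\frac{v\|V\|\,\|\partial_jV\|}{d^3}\Big).
\]
\end{theorem}

\begin{proof}
For $u=0,\pm1$ put $G_u:=(H_u-\mu-\ii k_0)^{-1}$, and let $G:=G_1$ and
\[
Y:=\frac\ii{2\pi}\int_\R G^2\,\partial_jH\,G\,\dd k_0 .
\]
Closing the contour in a half-plane shows that $Y$ is off-diagonal and that $\int G^2\dd k_0=0$. Hence $[H,Y]=\frac\ii{2\pi}\int G\,\partial_jH\,G\,\dd k_0=[X_j,P]$, by the Riesz formula. On bounded off-diagonal operators, the map $[H,\cdot\,]-\ii\eta$ has an inverse which is bounded uniformly in $\eta$. So \eqref{eq:liouville} gives $L_\eta\to Y$ in norm, and $\sig_{ij}(H,\mu)=\tau(J\su{s}_iY)$. In the periodic case this is an imaginary-time formula as in \cite[Section 4.3]{FM}.

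Let $\varrho:=(d^2+k_0^2)^{-1/2}$. The resolvent identity gives $G\su{snc}=\frac12(G_1-G_{-1})=-G_1VG_{-1}$ and $G\su{sc}-G_0=-G_0VG\su{snc}$. Therefore
\[
\|G\su{sc}\|,\|G\su{snc}\|\le\varrho,\qquad \|G\su{snc}\|\le\varrho^2\|V\|,\qquad\|G\su{sc}-G_0\|\le\varrho^3\|V\|^2 .
\]
In $\tau(J\su{s}_iG^2\partial_jH\,G)$, expand $G=G\su{sc}+G\su{snc}$ and $\partial_jH=\partial_jH_0+\partial_jV$. Only terms with an even number of spin-flipping factors survive. Apart from the term with none, three contain $\partial_jH_0$ and two factors $G\su{snc}$, and four contain $\partial_jV$ and at least one factor $G\su{snc}$. Since $|\tau(A)|\le\tau(1)\|A\|$, the trace differs from its value at $V=0$ by at most
\[
\tau(1)\,\frac v2\,\big(6v\|V\|^2\varrho^5+4\|V\|\,\|\partial_jV\|\varrho^4\big).
\]
We conclude with $\int\varrho^5\dd k_0=4/(3d^4)$ and $\int\varrho^4\dd k_0=\pi/(2d^3)$.
\end{proof}

\subsection{Mobility gap}

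In the rest of this section we make the following assumption.

\begin{assumption}\label{ass:M}
The Hamiltonian $H$ satisfies \eqref{eq:short}, and $|V(x,y)|\le\lambda\ee^{-|x-y|/K}$ with $0<\lambda\le\frac12$. The interval $\Delta$ is a mobility gap of both $H$ and $H\su{sc}$, with constant $K$, and $I\subset\Delta$ is a compact interval of positive length.
\end{assumption}

Constants denoted by $C$ depend only on $K,\Delta,I,\Gamma$ and $\Cr$.

\begin{theorem}\label{thm:mobility}
Under Assumption \ref{ass:M}, $\sig_{ij}(H,\mu)$ exists for Lebesgue-almost every $\mu\in I$, and
\[
\int_I|\sig_{ij}(H,\mu)-\sig_{ij}(H\su{sc},\mu)|\,\dd\mu\le C\lambda .
\]
\end{theorem}

The proof uses double spectral integrals, which we control by localisation inside $\Delta$ and by Lemma \ref{lem:smooth} outside. We write $\Pi^0,P^0,Q^0$ for the objects associated with $H_0$, and omit the subscript $B$ of a correlator when $B=\Delta$. Put
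\begin{align*}
M(x,y)&:=Q(x,y)+Q^0(x,y)+\jap{x-y}^{-n},\\
M\su{snc}(x,y)&:=Q\su{snc}(x,y)+\lambda\jap{x-y}^{-n}.
\end{align*}
We take $n=5$, except when checking that a kernel belongs to $\Al$, where $n$ is arbitrary. Since correlators are bounded, $\|(Q+Q^0)(x,y)\|_{L^p}\le C\ee^{-|x-y|/(pK)}$, and so
\begin{equation}\label{eq:Mp}
\sum_y\jap{x-y}^2\|M(x,y)\|_{L^p}\le Cp^4\qquad(p\ge1).
\end{equation}

Fix a compact interval $I_1\subset\Delta$ containing $I$ in its interior, let $O:=\R\setminus I_1$, and fix $g\in C_c^\infty(\Delta;[0,1])$ equal to $1$ near $I_1$. We call a bounded Borel function $m(E,E')$ \emph{tame} if, for all $a,b\ge0$, the derivatives $\partial_E^am$, $\partial_{E'}^bm$ and $\partial_E^a\partial_{E'}^bm$ exist and are bounded on $O\times\R$, on $\R\times O$ and on $O\times O$ respectively. These suprema are the \emph{tame bounds} of $m$. They do not involve the values of $m$ on $I_1\times I_1$.

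\begin{lemma}\label{lem:tame}
Let $m$ be tame and $\Pi',\Pi''\in\{\Pi,\Pi^0\}$. Then
\begin{multline*}
\Big|\iint\big(1-g(E)g(E')\big)m(E,E')\,\Pi'(\dd E)(xs_1,ys_2)\,\Pi''(\dd E')(zs_3,x's_4)\Big|\\
\le C\,C_m\,M(x,y)M(z,x'),
\end{multline*}
where $C_m$ is the maximum of finitely many tame bounds of $m$. If $s_1\ne s_2$, the factor $M(x,y)$ can be replaced by $M\su{snc}(x,y)$, and likewise for the second factor if $s_3\ne s_4$.
\end{lemma}

\begin{proof}
The integral of a function against $g\,\Pi'(xs_1,ys_2)$ is bounded by $(Q+Q^0)(x,y)$ times its supremum. By Lemma \ref{lem:smooth}, its integral against $(1-g)\Pi'(xs_1,ys_2)$ is bounded by $C\jap{x-y}^{-n}$ times its $C^N(O)$ norm. If $s_1\ne s_2$, these constants improve to $Q\su{snc}(x,y)$ and $C\lambda\jap{x-y}^{-n}$, because $\Pi^0$ does not flip the spin and $\phi(H)\su{snc}=\frac12(\phi(H_1)-\phi(H_{-1}))$. Now write $1-g\otimes g$ as the sum of $g\otimes(1-g)$, $(1-g)\otimes g$ and $(1-g)\otimes(1-g)$. In each term integrate first in a variable which carries the factor $1-g$.
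\end{proof}

For tame $m$, and for $A$ equal to $1$, $V$ or a position operator, the sum
\[
T_m^{\Pi',\Pi''}(A)(x,x'):=\sum_{y,z}\iint m(E,E')\,\Pi'(\dd E)(x,y)\,A(y,z)\,\Pi''(\dd E')(z,x')
\]
therefore converges absolutely, almost surely. If $m=\phi\otimes\psi$, it is the kernel of $\phi(H')A\psi(H'')$, where $H'$ and $H''$ are the operators with spectral measures $\Pi'$ and $\Pi''$.

Apply this to the integrand of \eqref{eq:L}, for $\mu\in I$. The tame bounds grow polynomially in $t$, so Fubini's theorem gives
\[
L_\eta(x,x')=T^{\Pi,\Pi}_{m_{\mu,\eta}}(X_j-x'_j)(x,x'),\qquad m_{\mu,\eta}(E,E'):=\frac{\Id_{E'\le\mu}-\Id_{E\le\mu}}{E-E'-\ii\eta}.
\]
If $E\in O$, the numerator is locally constant in $E$ and vanishes unless $|E-E'|\ge\dist(I,O)$, and symmetrically in $E'$. Hence the tame bounds of $m_{\mu,\eta}$ and of $\partial_\eta m_{\mu,\eta}$ are uniform in $\mu\in I$ and $\eta>0$. Moreover $|m_{\mu,\eta}|\le m_\mu:=|m_{\mu,0}|$, where $m_\mu:=0$ on the diagonal, and
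\begin{equation}\label{eq:intm}
\int_\R m_\mu(E,E')\,\dd\mu\le1 .
\end{equation}
By Lemma \ref{lem:tame}, $|L_\eta(x,x')|\le C\mathcal L_\mu(x,x')$, where
\begin{equation}\label{eq:majorant}
\mathcal L_\mu(x,x'):=\sum_y|y-x'|\Big[\iint_{\Delta^2}m_\mu\,Q_{\dd E}(x,y)\,Q_{\dd E'}(y,x')+M(x,y)M(y,x')\Big].
\end{equation}
In an entry of $L_\eta\su{snc}$, exactly one of the two spectral measures flips the spin. Hence $|L_\eta\su{snc}(x,x')|\le C\mathcal L\su{snc}_\mu(x,x')$, where $\mathcal L_\mu\su{snc}$ is obtained from \eqref{eq:majorant} by replacing $QQ$ with $Q\su{snc}Q+QQ\su{snc}$, and $MM$ with $M\su{snc}M+MM\su{snc}$.

\begin{lemma}\label{lem:exist}
Let $\mu\in I$. Then $\eta\,\tau(AL_\eta)\to0$ as $\eta\to0^+$, for every $A\in\Al$. If $\sum_x\E\big[|J\su{s}_i(x',x)|\,\mathcal L_\mu(x,x')\big]<\infty$ for all $x'\in C_1$, then $\sig_{ij}(H,\mu)$ exists.
\end{lemma}

\begin{proof}
Split the multiplier according to $1=g\otimes g+(1-g\otimes g)$. For the second part use Lemma \ref{lem:tame}: the tame bounds of $\eta m_{\mu,\eta}$ are $O(\eta)$, and those of $m_{\mu,\eta}-m_{\mu,\eta'}$ are $O(|\eta-\eta'|)$. For the first part use dominated convergence: $\eta m_{\mu,\eta}$ is bounded by $1$ and tends to $0$ pointwise, while $m_{\mu,\eta}$ is bounded by $m_\mu$ and converges pointwise.
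\end{proof}

The next identity is the key to both Theorem \ref{thm:mobility} and Theorem \ref{thm:anderson}. We use the norms $\|A\|_{(p)}:=\sup_x\sum_y\|A(x,y)\|_{L^p}$.

\begin{proposition}\label{prop:identity}
There are $W=W\su{sc}$ and $R$ in $\Al$, independent of $\mu$ and $\eta$, such that for every $\mu\in I$, as $\eta\to0^+$,
\begin{equation}\label{eq:identity}
\tau(J\su{s}_iL_\eta)-\sig_{ij}(H\su{sc},\mu)=-\tau\big((\partial_jW)(P-P^0)\big)+\tau(RL_\eta)+o(1).
\end{equation}
For all $p\ge1$ they satisfy
\begin{equation}\label{eq:WR}
\|\partial_jW\|_{(p)}\le Cp^8,\qquad\|R\su{snc}\|_{(p)}\le Cp^8\lambda,\qquad\|R\su{sc}\|_{(p)}\le C\lambda^2 .
\end{equation}
\end{proposition}

\begin{proof}
Choose a smooth $g_-$ equal to $1$ to the left of $I_1$ and to $0$ on $[\min I,\infty)$. Choose a smooth $g_+$ equal to $1$ to the right of $I_1$ and to $0$ on $(-\infty,\max I]$. Put
\[
\widetilde m(E,E'):=1-\sum_\pm g_\pm(E)g_\pm(E'),\qquad m:=\widetilde m\,\Id_{E\ne E'},\qquad W:=S_z\,T_m^{\Pi^0,\Pi^0}(X_i).
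\]
The function $\phi(E):=\widetilde m(E,E)$ is supported in $I_1$. So $m=\widetilde m$ outside $I_1\times I_1$, and $m$ is tame. The spectrum of $H_0$ in $I_1$ is pure point, whence
\[
T_m^{\Pi^0,\Pi^0}(1)=\phi(H_0)-\sum_E\phi(E)\,\Pi^0(\{E\})^2=0 .
\]
Thus $W$ is unchanged when a constant is added to $X_i$. It follows that $W$ is covariant and that
\[
|W(x,x')|\le C\sum_y|y-x'|\,M(x,y)M(y,x').
\]
So $W\in\Al$, and $\|W\|_{(p)}+\|\partial_jW\|_{(p)}\le Cp^8$ by \eqref{eq:Mp} and H\"older's inequality. Clearly $W=W\su{sc}$.

Taking the commutator with $H_0$ multiplies $m$ by $E-E'$, and $(E-E')m=(E-E')\widetilde m$ is a finite sum of product functions. Therefore
\[
\ii[H_0,W]=J\su{s}_i-D_0,\qquad\text{where}\quad D_u:=\sum_\pm g_\pm(H_u)\,J\su{s}_i\,g_\pm(H_u).
\]
Equivalently,
\[
J\su{s}_i=\ii[H,W]+D_1+R,\qquad R:=-\ii[V,W]+D_0-D_1 .
\]
We have $\tau(D_1L_\eta)=0$, because $g_-(H)=g_-(H)P$, $g_+(H)=g_+(H)(1-P)$, and $L_\eta$ is off-diagonal. By cyclicity and \eqref{eq:liouville},
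\[
\tau(\ii[H,W]L_\eta)=\tau(W\partial_jP)+\eta\,\tau(WL_\eta)=-\tau\big((\partial_jW)P\big)+o(1),
\]
where the last step uses Lemma \ref{lem:exist}. The same computation for $H_0$ in place of $H$ has the same $W$ and $R=0$, and it gives $\sig_{ij}(H\su{sc},\mu)=-\tau((\partial_jW)P^0)$. This proves \eqref{eq:identity}.

Finally $\sigma_zD_u\sigma_z=D_{-u}$, so that
\[
R\su{snc}=-\ii[V,W]-\tfrac12(D_1-D_{-1}),\qquad R\su{sc}=D_0-\tfrac12(D_1+D_{-1}).
\]
Lemma \ref{lem:smooth} bounds the first and second $u$-derivatives of $D_u(x,y)$ by $C\lambda\jap{x-y}^{-5}$ and $C\lambda^2\jap{x-y}^{-5}$. This completes the proof of \eqref{eq:WR}.
\end{proof}

To compare $P$ with $P^0$ we average over the Fermi energy. For smooth $\phi$ supported in $I$, let $F(E):=\int_E^\infty\phi$, so that $F(H)=\int\phi(\mu)P\,\dd\mu$. Then
\begin{equation}\label{eq:DK}
F(H)-F(H_0)=T^{\Pi,\Pi^0}_{F^{[1]}}(V),\qquad F^{[1]}(E,E'):=\frac{F(E)-F(E')}{E-E'} .
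\end{equation}
Indeed, this is a telescopic identity for polynomials, and both sides are continuous in $F$ with respect to some $C^N$ norm on a bounded interval. We have $|F^{[1]}|\le\|\phi\|_\infty$. The tame bounds of $F^{[1]}$ are $O(\|\phi\|_1)$, by the argument used for $m_{\mu,\eta}$.

\begin{proof}[Proof of Theorem \ref{thm:mobility}]
By \eqref{eq:intm}, \eqref{eq:majorant} and \eqref{eq:Mp}, the random variable $\int_I\mathcal L_\mu(x,x')\dd\mu$ is bounded in $L^2(\Omega)$, uniformly in $x,x'$. So the condition of Lemma \ref{lem:exist} holds for almost every $\mu\in I$, and
\[
\int_I\sup_{\eta>0}|\tau(RL_\eta)|\,\dd\mu\le C\|R\|_{(2)}\le C\lambda .
\]
If $|\phi|\le1$, then \eqref{eq:DK} and Lemma \ref{lem:tame} give
\[
|(F(H)-F(H_0))(x,x')|\le C\lambda\sum_{y,z}M(x,y)\,\ee^{-|y-z|/K}M(z,x').
\]
The $L^2$ norm of the right-hand side is at most $C\lambda$. Hence
\[
\Big|\int_I\phi(\mu)\,\tau\big((\partial_jW)(P-P^0)\big)\,\dd\mu\Big|\le C\lambda\|\partial_jW\|_{(2)}\le C\lambda .
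\]
Taking the supremum over $\phi$ bounds the $L^1(I)$ norm of the first term in \eqref{eq:identity}.
\end{proof}

\subsection{Anderson potentials}

We say that $H$ \emph{contains an Anderson potential} if $H=H'+\sum_x\upsilon_x\chi_{\{x\}}$, where the $\upsilon_x$ are bounded i.i.d.\ random variables, independent of $H'$, with a density bounded by $K$. The main example is the Kane--Mele Hamiltonian with on-site disorder.

\begin{theorem}\label{thm:anderson}
In addition to Assumption \ref{ass:M}, let $H$ be time-reversal symmetric and contain an Anderson potential. Then $\sig_{ij}(H,\mu)$ exists for every $\mu\in I$, and
\[
|\sig_{ij}(H,\mu)-\sig_{ij}(H\su{sc},\mu)|\le C\lambda^2|\log\lambda|^c,
\]
where $c$ is a universal constant.
\end{theorem}

The additional input is the following lemma, proved in Appendix \ref{app:levels}. Its last item says that the localised eigenprojections of $H$ rarely flip the spin. Fix $\mu\in I$, and put
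\[
B_r^-:=[\mu-r,\mu]\cap\Delta,\qquad B_r^+:=(\mu,\mu+r]\cap\Delta,\qquad B_r:=B_r^-\cup B_r^+ .
\]

\begin{lemma}\label{lem:levels}
Under the hypotheses of Theorem \ref{thm:anderson}, for all $x,y,x'\in\Cr$:
\begin{enumerate}
\item\label{it:weg} $\E\,Q_{B_r}(x,y)+\E\,Q^0_{B_r}(x,y)\le Cr$ for $r>0$;
\item\label{it:min} $\E\big[Q_{B_r^\pm}(x,y)\,Q_{B_r^\mp}(y,x')\big]\le Cr^2|\log r|^4$ for $0<r\le\frac14$;
\item\label{it:flip} $\E\,Q\su{snc}_{B_r}(x,y)\le C\lambda r|\log\lambda|^7$ for $r\ge\lambda^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:anderson}]
Let $p:=16+|\log\lambda|$ and $p':=p/(p-1)$. In this proof, $\lesssim$ denotes an inequality up to a factor $Cp^c$ with universal $c$. We claim that, uniformly in $x,x'$,
\begin{equation}\label{eq:three}
\begin{gathered}
\|\mathcal L_\mu(x,x')\|_{L^{p'}}\lesssim1,\qquad\|\mathcal L\su{snc}_\mu(x,x')\|_{L^{p'}}\lesssim\lambda,\\
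\|(P-P^0)\su{sc}(x,x')\|_{L^{p'}}\lesssim\lambda^2 .
\end{gathered}
\end{equation}
The first bound gives the existence of $\sig_{ij}(H,\mu)$, by Lemma \ref{lem:exist}. By \eqref{eq:parity}, the right-hand side of \eqref{eq:identity} is
\[
-\tau\big((\partial_jW)(P-P^0)\su{sc}\big)+\tau(R\su{snc}L_\eta\su{snc})+\tau(R\su{sc}L_\eta\su{sc})+o(1).
\]
Each of the three traces is $\lesssim\lambda^2$, by \eqref{eq:WR}, \eqref{eq:three} and H\"older's inequality. So it suffices to prove \eqref{eq:three}.

A bounded random variable $Z\ge0$ satisfies $\|Z\|_{L^{p'}}\le C(\E Z)^{1-1/p}$. Consequently,
\begin{equation}\label{eq:interp}
0\le Z\le C(Q+Q^0)(y,x'),\quad\E Z\le\eps\quad\Longrightarrow\quad\|Z\|_{L^{p'}}\le C\eps^{1-2/p}\ee^{-|y-x'|/(pK)} .
\end{equation}
Summing over $y$ with the weight $\jap{y-x'}$ costs a factor $Cp^3$, and $\eps^{-2/p}\le C$ if $\eps\ge\lambda^3$. Below, $r$ runs over the numbers $2^{-k}\max\{1,|\Delta|\}$, $k\ge0$. At most $Cp$ of them satisfy $r\ge\lambda^2$, and $B_r=\Delta$ for the largest one.

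We begin with the terms of $\mathcal L_\mu$ and $\mathcal L\su{snc}_\mu$ which contain $M$. They are $\lesssim1$ by \eqref{eq:Mp}, and $\lesssim\lambda$ by Lemma \ref{lem:levels}\ref{it:flip} and \eqref{eq:interp}, respectively. For the double integrals we use that, on $\Delta^2$,
\[
m_\mu(E,E')\le\sum_r\frac2r\sum_\pm\Id_{B_r^\pm}(E)\,\Id_{B_r^\mp}(E').
\]
By Lemma \ref{lem:levels}\ref{it:min} and \eqref{eq:interp}, the scales $r<\lambda^2$ contribute to either norm at most
\[
Cp^3\sum_{r<\lambda^2}r^{1-4/p}|\log r|^4\le Cp^3\lambda .
\]
Each scale $r\ge\lambda^2$ contributes $\lesssim1$ to the first norm, by Lemma \ref{lem:levels}\ref{it:weg}, and $\lesssim\lambda$ to the second, by Lemma \ref{lem:levels}\ref{it:flip}. This proves the first two bounds in \eqref{eq:three}.

For the third, use \eqref{eq:DK} with $\phi$ supported in $I\cap B_{\lambda^2}$, $0\le\phi\le C\lambda^{-2}$ and $\int\phi=1$. By Lemma \ref{lem:levels}\ref{it:weg}, the blocks of $P-F(H)$ and of $P^0-F(H_0)$ have $L^{p'}$ norm at most $C\lambda^2$. For $E\in\Delta$,
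\[
|F^{[1]}(E,E')|\le\frac C{\lambda^2+|E-\mu|}\le C\sum_{r\ge\lambda^2}\frac1r\,\Id_{B_r}(E).
\]
Now $V$ flips the spin and $\Pi^0$ does not. So only the spin-flipping entries of $\Pi$ contribute to $(F(H)-F(H_0))\su{sc}(x,x')$, and Lemma \ref{lem:tame} bounds this block by
\[
C\lambda\sum_{y,z}\ee^{-|y-z|/K}\Big[\sum_{r\ge\lambda^2}\frac1r\,Q\su{snc}_{B_r}(x,y)\,Q^0(z,x')+M\su{snc}(x,y)M(z,x')\Big].
\]
Its $L^{p'}$ norm is $\lesssim\lambda^2$, by Lemma \ref{lem:levels}\ref{it:flip} and \eqref{eq:interp}.
\end{proof}

\section{Lack of quantisation}\label{sec:lack}

In this section $\Cr$ is the honeycomb structure, with the conventions of \cite{FM}. Let
\[
d_1=\tfrac12(1,-\sqrt3),\qquad d_2=\tfrac12(1,\sqrt3),\qquad d_3=(-1,0).
\]
The vectors $a_1=d_2-d_3$, $a_2=d_3-d_1$, $a_3=d_1-d_2$ generate $\Gamma$, and $\Cr$ is the union of the sublattices $A=\Gamma$ and $B=\Gamma+d_3$. With $\varpi:=\ee^{2\pi\ii/3}$, the Rashba matrices are
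\begin{equation}\label{eq:rashba}
-\ii(d_l\wedge\sigma)_z=\begin{pmatrix}0&\varpi^{-l}\\-\varpi^l&0\end{pmatrix},\qquad l=1,2,3 .
\end{equation}

\subsection{Failure of the quadratic law in a mobility gap}

\begin{theorem}\label{thm:examples}
There are $K,\Delta,I$ with $0\in I$ such that, for all small $\lambda$, each of the following holds for some time-reversal symmetric Hamiltonian on the honeycomb structure which satisfies Assumption \ref{ass:M} and has $\sig_{12}(H\su{sc},\mu)=0$. The constants $c_1>0$ do not depend on $\lambda$.
\begin{enumerate}
\item\label{it:ex1} $|\sig_{12}(H,\mu)|\ge c_1\lambda$ for all $\mu\in I$.
\item\label{it:ex2} Given $\alpha\in(0,1)$, the operators $H\su{sc}$ and $H\su{snc}/\lambda$ do not depend on $\lambda$, and $|\sig_{12}(H,\mu)|\ge c_1\lambda^{1+\alpha}$ for all $\mu\in I$. Here $c_1$ and the smallness of $\lambda$ depend on $\alpha$.
\item\label{it:ex3} The operators $H\su{sc}$ and $H\su{snc}/\lambda$ do not depend on $\lambda$, the Hamiltonian contains an Anderson potential, and $|\sig_{12}(H,0)|\ge c_1\lambda^2|\log\lambda|$.
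\end{enumerate}
\end{theorem}

All three examples are built from the trimer $\{0,d_1,d_2\}$, with
\[
H(0,0)=a,\quad H(d_l,d_l)=1+b_l,\quad H(d_1,d_2)=-1,\quad H(0,d_l)=-\ii\lR(d_l\wedge\sigma)_z
\]
for $l=1,2$. Here $a,b_1,b_2$ are random, $|a|,|b_l|\le2\eps_0$ and $0<\lR\le\eps_0$, for a small constant $\eps_0$. At each point of $2\Gamma$ we centre an independent copy of this trimer, rotated together with the spin by a uniformly random multiple of $2\pi/3$. The trimers are disjoint, and the remaining sites are isolated.

The resulting $H$ is covariant under $2\Gamma$, time-reversal symmetric, and $2\pi/3$-rotation symmetric in law. Its eigenfunction correlators, and those of $H\su{sc}$, vanish for $|x-y|>2$. So Assumption \ref{ass:M} holds with a fixed $K$, with $\lambda=3\lR$, $\Delta=(-1,1)$ and $I=[-\eps_0/2,\eps_0/2]$. Since $H\su{sc}$ does not depend on the spin, \eqref{eq:quantised} vanishes.

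By \eqref{eq:rashba}, the span of $\delta_{0\uparrow},\delta_{d_1\downarrow},\delta_{d_2\downarrow}$ is invariant. On it the trimer Hamiltonian is the value at $\varphi=0$ of
\[
h=\begin{pmatrix}a&\lR\bar\varpi&\lR\varpi\\ \lR\varpi&1+b_1&-\ee^{\ii\varphi}\\ \lR\bar\varpi&-\ee^{-\ii\varphi}&1+b_2\end{pmatrix}.
\]
Let $E_1\le E_2\le E_3$ be its eigenvalues, and let
\[
\beta:=1+\tfrac12(b_1+b_2)-\sqrt{1+\tfrac14(b_1-b_2)^2}
\]
be the lower eigenvalue of its bottom $2\times2$ block. Put $\delta:=a-\beta$ and $\zeta:=E_2-E_1$.

\begin{lemma}\label{lem:trimer}
If $\eps_0$ is small, then $\zeta^2\asymp\delta^2+\lR^2$ and $E_1E_2=a\beta+O(\lR^2)$. Moreover, there is a constant $c_0\ne0$ such that, for $\mu\in I$,
\begin{equation}\label{eq:trimer}
\sig_{12}(H,\mu)=c_0\lR^2\,\E\Big[\Id_{E_1\le\mu<E_2}\Big(\frac\delta{\zeta^3(E_3-E_1)}+O(\zeta^{-1})\Big)\Big]+O(\lR^2).
\end{equation}
\end{lemma}

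\begin{proof}
The polynomial $D(E):=\det(E-h)$ depends on $\lR$ only through $\lR^2$, and its root $E_3\approx2$ is simple. Hence $E_3$, $E_1E_2$ and $\zeta^2$ are analytic in $(a,b_1,b_2,\lR^2)$ near the origin. At $\lR=0$ the two lower eigenvalues are $a$ and $\beta$. This gives the claim on $E_1E_2$, and $\zeta^2=\delta^2+\lR^2\varrho$ with $\varrho$ analytic. At $a=b_l=0$, the matrix element of $h$ between $(1,0,0)$ and $(0,1,1)/\sqrt2$ has modulus $\lR/\sqrt2$, so degenerate perturbation theory gives $\varrho(0)=2$. Thus $\zeta^2\asymp\delta^2+\lR^2$ and $\partial_a\zeta^2=2\delta+O(\lR^2)$.

Let $\mathsf s_{ij}$ be the trace of $J\su{s}_i\lim_\eta L_\eta$ over the three-dimensional subspace. The limit is uniform in the random parameters, because $\zeta\ge c\lR$ for some $c>0$. The time-reversed subspace gives the same contribution. Averaging a tensor over the three rotations turns its $12$ entry into $\frac12(\mathsf s_{12}-\mathsf s_{21})$. The bond from $d_1$ to $d_2$ is vertical, so $J\su{s}_1=0$ on the trimer. Therefore $\sig_{12}$ is a non-zero multiple of $\E\,\mathsf s_{21}$.

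On the subspace, $J\su{s}_2=-\frac{\sqrt3}2\partial_\varphi h$ and $X_1=\frac12(1-\partial_ah)$. Also, $\lim_\eta L_\eta$ is the first-order variation of the Fermi projection under the perturbation $-X_1$. By the Hellmann--Feynman theorem,
\[
\mathsf s_{21}=-\frac{\sqrt3}4\sum_{E_n\le\mu}\partial_a\partial_\varphi E_n .
\]
The only term of $D$ which depends on $\varphi$ is $2\lR^2\cos(\frac{2\pi}3+\varphi)$, so $\partial_\varphi E_n=\sqrt3\lR^2/D'(E_n)$ at $\varphi=0$. If $E_2\le\mu$, the sum is $O(\lR^2)$, because $1/D'(E_1)+1/D'(E_2)=-1/D'(E_3)$. If $E_1\le\mu<E_2$, we use $D'(E_1)=\zeta(E_3-E_1)$ and $|\partial_aE_n|\le1$ to get
\[
\partial_a\frac1{D'(E_1)}=-\frac{\delta+O(\lR^2)}{\zeta^3(E_3-E_1)}+O(\zeta^{-1}).
\]
Since $\lR^2\le C\zeta^2$, this proves \eqref{eq:trimer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
For \ref{it:ex1} and \ref{it:ex2}, let $b_1=b_2=\beta$ be uniform on $[-\eps_0,\eps_0]$, and let $a=\beta+\delta$ with $\delta\in[0,\eps_0/4]$ independent of $\beta$. Changing $\beta$ shifts the spectrum rigidly. So, for $\mu\in I$ and small $\lR$, the event $E_1\le\mu<E_2$ has conditional probability $\zeta/(2\eps_0)$ given $\delta$. By \eqref{eq:trimer}, for some $c_1>0$,
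\[
|\sig_{12}(H,\mu)|\ge c_1\lR^2\,\E\,\frac\delta{\delta^2+\lR^2}-C\lR^2 .
\]
The choice $\delta=\lR$ gives \ref{it:ex1}. If $\delta$ has a density proportional to $\delta^{\alpha-1}$, the expectation is of order $\lR^{\alpha-1}$, which gives \ref{it:ex2}.

For \ref{it:ex3}, put on all sites an i.i.d.\ potential $\upsilon_x$, uniform on $[-\eps_0,\eps_0]$, so that $a=\eps_0+\upsilon_0$ and $b_l=\upsilon_{d_l}$. Then $a$ is uniform on $[0,2\eps_0]$. The variable $\beta$ is independent of $a$, and its density is bounded, and bounded below near $0$. By Lemma \ref{lem:trimer},
\[
\{a\beta<-C\lR^2\}\subset\{E_1\le0<E_2\}\subset\{a\beta\le C\lR^2\}.
\]
On the last set $\zeta^2\asymp a^2+\beta^2+\lR^2$, because $a^2+\beta^2=\delta^2+2a\beta$. So the term $O(\zeta^{-1})$ contributes $O(1)$ to the expectation in \eqref{eq:trimer}. The region $\beta\ge0$ contributes to the main term at most
\[
C\iint_{a,\beta\ge0,\ a\beta\le C\lR^2}\frac{\dd a\,\dd\beta}{a^2+\beta^2+\lR^2},
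\]
which is finite and, by scaling, independent of $\lR$. For $\beta<0$ the main term is positive. Its contribution is at least a positive multiple of $\iint(a+|\beta|)^{-2}\dd a\,\dd\beta$, taken over $C\lR\le a,|\beta|\le1/C$. This integral is of order $|\log\lR|$.
\end{proof}

\begin{remark}
One can add a decoupled layer carrying a spin-conserving insulator with a gap containing $\Delta$. This gives $2\pi\sig_{12}(H\su{sc},\mu)$ any integer value, without changing the deviation.
\end{remark}

\subsection{The Kane--Mele model}

Let $(T_v\psi)(x):=\psi(x-v)$ if $x-v\in\Cr$, and $0$ otherwise. For $t>0$ and $\lS,w,\lR\in\R$, the Kane--Mele Hamiltonian \cite{KM} is
\begin{align*}
H\sub{KM}:={}&t\sum_{l=1}^3(T_{d_l}+T_{-d_l})-\frac{\ii\lS}{3\sqrt3}(\chi_A-\chi_B)\sum_{l=1}^3(T_{a_l}-T_{-a_l})\,\sigma_z\\
&+w(\chi_A-\chi_B)+\frac{\ii\lR}3\sum_{l=1}^3(T_{d_l}-T_{-d_l})\,(d_l\wedge\sigma)_z .
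\end{align*}
This is the case $r=0$ of the model in \cite[Section 4.1]{FM}. We call it \emph{insulating} if it has a spectral gap with spectrum on both sides. By Kramers degeneracy at zero momentum, such a gap separates the second from the third of the four bands. We write $\sig\sub{KM}$ for the value of $\sig_{12}$ in that gap.

Set $m:=|w|+\sqrt{w^2+\lR^2}$, and consider the open sets of parameters $(\lS,w,\lR)$
\[
\U\sub{top}:=\{m<2|\lS|\},\qquad\U\sub{triv}:=\{m>2|\lS|,\ w\lS\ne0\},\qquad\U:=\U\sub{top}\cup\U\sub{triv}.
\]
On $\U$ we define the following function, extended by continuity to $\lR=0$:
\begin{equation}\label{eq:Sigma}
\Sigma:=\begin{cases}
\dfrac{2\lS}{\lR}\artanh\dfrac{\lR}{2|\lS|}&\text{on }\U\sub{top},\\[3mm]
\dfrac{2\lS}{\lR}\Big(\artanh\dfrac{\lR}m-\dfrac{\lR}m\Big)&\text{on }\U\sub{triv}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:KM}
\begin{enumerate}
\item\label{it:limit} On each compact subset of $\U$, the Hamiltonian $H\sub{KM}$ is insulating for all large $t$. As $t\to\infty$, $2\pi\sig\sub{KM}\to\Sigma$ uniformly on that set, together with all derivatives.
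\item\label{it:null} The set of $(t,\lS,w,\lR)\in(0,\infty)\times\R^3$ for which $H\sub{KM}$ is insulating and $2\pi\sig\sub{KM}$ is rational has Lebesgue measure zero.
\item\label{it:quad} Let $\lS\ne0$ and $|w|\ne|\lS|$. For every $t>0$, as $\lR\to0$,
\[
2\pi\sig\sub{KM}=n_0+c_2(t)\lR^2+O(\lR^4),\qquad\text{and}\qquad\lim_{t\to\infty}c_2(t)=\frac{\lS}{12\max\{|w|,|\lS|\}^3},
\]
with $n_0\in\Z$. The zeros of $c_2$ form a bounded set without accumulation points in $(0,\infty)$.
\item\label{it:range} Every real number is the value of $2\pi\sig\sub{KM}$ for an insulator with trivial Fu--Kane--Mele index. Every real number of modulus at least $1$ is its value for an insulator with non-trivial index.
\end{enumerate}
\end{theorem}

\begin{remark}
By \ref{it:range}, there are topological Kane--Mele insulators with $2\pi\sig\sub{KM}=2$ and trivial ones with $2\pi\sig\sub{KM}=1$. So exceptional parameters with $\lR\ne0$ do occur in \ref{it:null}, and even an integer value does not determine the index. Note also that $\Sigma$ jumps by exactly $\pm1$ across the critical surface $m=2|\lS|$, in agreement with the jump computed in \cite[Section 4.3]{FM}.
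\end{remark}

We use the Bloch--Floquet transform with the true positions of the sites, so that $T_v$ becomes $\ee^{-\ii k\cdot v}$ and $\partial_j$ becomes $\partial_{k_j}$. In the basis $(A{\uparrow},B{\uparrow},A{\downarrow},B{\downarrow})$,
\begin{equation}\label{eq:bloch}
H(k)=\begin{pmatrix}
w+\alpha&tf&0&\lR f_-\\
t\bar f&-w-\alpha&-\lR\bar f_+&0\\
0&-\lR f_+&w-\alpha&tf\\
\lR\bar f_-&0&t\bar f&-w+\alpha
\end{pmatrix},
\end{equation}
where
\[
f=\sum_l\ee^{\ii k\cdot d_l},\qquad f_\pm=\frac13\sum_l\varpi^{\pm l}\ee^{\ii k\cdot d_l},\qquad\alpha=-\frac{2\lS}{3\sqrt3}\sum_l\sin(k\cdot a_l).
\]
On the Brillouin torus $\mathbb T^2_*$, the function $|f|$ is comparable to the distance from the two Dirac points $\pm k_F$, where $k_F:=(0,-\frac{4\pi}{3\sqrt3})$. From $\ee^{\ii k_F\cdot d_l}=\varpi^l$ we get
\begin{equation}\label{eq:expansion}
\begin{gathered}
f(k_F+q)=\tfrac32(q_2-\ii q_1)+O(|q|^2),\\
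f_-(k_F)=1,\qquad f_+(k_F)=0,\qquad\alpha(k_F)=\lS .
\end{gathered}
\end{equation}

Let $E_1\le\dots\le E_4$ now denote the eigenvalues of a Hermitian $4\times4$ matrix $H$. If $E_2<E_3$, we define for Hermitian $Y,Z$, in terms of matrix elements in an eigenbasis,
\[
\F_H(Y,Z):=2\im\sum_{n\le2<n'}\frac{Y_{nn'}Z_{n'n}}{(E_{n'}-E_n)^2}.
\]
Up to a constant, this is the integral of $\tr\big(Y(H-z)^{-2}Z(H-z)^{-1}\big)$ along a contour enclosing $E_1$ and $E_2$. So it is real-analytic in $(H,Y,Z)$. The tensor $\sig_{ij}$ of $H\sub{KM}$ is antisymmetric \cite[Theorem 1.1(i) and Section 4.1]{FM}, and evaluating \eqref{eq:L} in an eigenbasis gives
\begin{equation}\label{eq:kubok}
\begin{gathered}
\sig\sub{KM}=\frac1{4\pi^2}\int_{\mathbb T^2_*}\B(k)\,\dd k,\\
\B:=\tfrac12\big[\F_H(S_z\partial_1H\su{sc},\partial_2H)-\F_H(S_z\partial_2H\su{sc},\partial_1H)\big].
\end{gathered}
\end{equation}
We use \eqref{eq:kubok} to extend $\sig\sub{KM}$ to all parameters for which $E_2(k)<E_3(k)$ at every $k$. The extension is real-analytic.

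We shall use four symmetries. Time reversal gives $\B(-k)=\B(k)$. Conjugation by $\sigma_z$ shows that $\sig\sub{KM}$ is even in $\lR$. The rotation by $\pi$ about the centre of a hexagon, acting also on the spin, shows that it is even in $w$. Finally, the map $H\mapsto-(\chi_A-\chi_B)H(\chi_A-\chi_B)$ reverses the signs of $\lS$ and $w$ and exchanges occupied with empty bands, so $\sig\sub{KM}$ is odd in $\lS$. The function $\Sigma$ has the same parities, and we may assume $\lS>0$ and $w\ge0$.

\subsection{Band touchings and the Dirac limit}

\begin{lemma}\label{lem:direct}
If $t>0$, $w\ne0$ and $(\lS,w,\lR)\in\U$, then $E_2(k)<E_3(k)$ for every $k$.
\end{lemma}

\begin{proof}
At $\pm k_F$ the eigenvalues are $-\lS\pm w$ and $\lS\pm\sqrt{w^2+\lR^2}$. For $\lS,w>0$, the two middle ones coincide only if $m=2\lS$.

Let now $f\ne0$. If $\alpha=0$, then $H(k)$ is positive definite on one sublattice and negative definite on the other, so $E_2<0<E_3$. If $\alpha\ne0$, consider the minors of $H(k)-E$ obtained by deleting row $2$ and column $1$, or row $4$ and column $3$. They equal
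\[
tf\big(E^2-(w\mp\alpha)^2-t^2|f|^2\big)-t\lR^2\bar ff_+f_- ,
\]
and their difference is $4tfw\alpha\ne0$. So $H(k)-E$ has rank at least $3$ for every $E$, and all eigenvalues are simple.
\end{proof}

By \eqref{eq:expansion}, as $t\to\infty$ the matrix $H(k_F+\frac2{3t}q)$ converges with all its derivatives, locally uniformly in $q$ and in the parameters. In the reordered basis $(B{\uparrow},A{\uparrow},B{\downarrow},A{\downarrow})$ the limit is
\begin{equation}\label{eq:dirac}
H\sub D(q)=\begin{pmatrix}
-w-\lS&z&0&0\\ \bar z&w+\lS&\lR&0\\ 0&\lR&-w+\lS&z\\ 0&0&\bar z&w-\lS
\end{pmatrix},\qquad z:=q_2+\ii q_1 .
\end{equation}

\begin{lemma}\label{lem:diracgap}
For parameters in $\U$, there is $\mu$ such that the eigenvalues of $H\sub D(q)$ satisfy $E_2(q)<\mu<E_3(q)$ for all $q\in\R^2$.
\end{lemma}

\begin{proof}
We have
\[
\det(H\sub D(q)-\mu)=|q|^4+2|q|^2(w^2+\lS^2-\mu^2)+\det(H\sub D(0)-\mu).
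\]
The last term is positive for $E_2(0)<\mu<E_3(0)$. By continuity of the eigenvalues, it suffices to find such a $\mu$ with $\mu^2\le w^2+\lS^2$. On $\U\sub{top}$ we have $E_2(0)=w-\lS<0$, and we take $\mu$ slightly above it. On $\U\sub{triv}$ we have $E_3(0)=w-\lS$ and $w\lS>0$, and we take $\mu$ slightly below it.
\end{proof}

Let $\B\sub D(q)$ be defined as $\B$ in \eqref{eq:kubok}, with $H\sub D$ in place of $H$. The following formula is proved in Appendix \ref{app:dirac}.

\begin{proposition}\label{prop:dirac}
On $\U$ we have $\frac1\pi\int_{\R^2}\B\sub D(q)\,\dd q=\Sigma$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:KM}]
\ref{it:limit} It is enough to work in a small neighbourhood of a point of $\U$. Write $H(k)=tH\sub{NN}(k)+N(k)$, where $H\sub{NN}$ is the nearest-neighbour hopping and $N$ is linear in $(\lS,w,\lR)$ and independent of $t$. Let $\rho:=t|f(k)|\le3t$, and let $\mu$ be as in Lemma \ref{lem:diracgap}.

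The eigenvalues of $tH\sub{NN}$ are $\pm\rho$. So $E_2(k)<\mu<E_3(k)$ in the region $\rho\ge\rho_0$, if $\rho_0$ is large. In the region $\rho\le\rho_0$ the same holds for large $t$, by the convergence to \eqref{eq:dirac} and time reversal. Thus $H\sub{KM}$ is insulating.

For $\rho\ge\rho_0$, homogeneity of $\F$ gives
\[
\B=\frac{t^2}{\rho^2}\,\Psi\Big(\frac{H\sub{NN}}{|f|},\nabla H\sub{NN},\frac N\rho,\frac{\nabla N}t\Big),
\]
where $\Psi$ is smooth and its arguments range in a compact set. The function $\Psi$ vanishes when its last two arguments do, because $H\sub{NN}$ does not act on the spin and $\tr\sigma_z=0$. Hence $\B$ and its derivatives in $(\lS,w,\lR)$ are $O(t^2\rho^{-3})$. Likewise $\B\sub D$ and its parameter derivatives are $O(|q|^{-3})$.

So the region $\rho\ge\rho_0$ contributes $O(1/\rho_0)$ to the integral in \eqref{eq:kubok} and to its derivatives, uniformly in $t$. Near $k_F$ we substitute $k=k_F+\frac2{3t}q$. Then $\B\,\dd k\to\B\sub D\,\dd q$ uniformly for bounded $q$, with all parameter derivatives. The point $-k_F$ contributes equally. Therefore $2\pi\sig\sub{KM}\to\frac1\pi\int\B\sub D$, and Proposition \ref{prop:dirac} applies.

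\ref{it:null} For $\sharp\in\{\mathrm{top},\mathrm{triv}\}$, let $\U_\sharp^+:=\U_\sharp\cap\{\lS>0,\,w>0\}$. These sets are connected, since they are given by $\lS>m/2$ and by $0<\lS<m/2$ over the half-plane $w>0$. By Lemma \ref{lem:direct}, $\sig\sub{KM}$ is real-analytic on $(0,\infty)\times\U_\sharp^+$. By \ref{it:limit} it is not constant there, so each of its level sets is null. These two domains and their reflections cover the parameter space up to a null set.

\ref{it:quad} At $\lR=0$ the energies are $\pm\sqrt{t^2|f|^2+(w\pm\alpha)^2}$, with independent signs. So there is a gap at $0$ for every $t>0$, and it persists for small $\lR$. The expansion follows from analyticity, evenness in $\lR$ and \eqref{eq:quantised}. By \ref{it:limit}, $c_2(t)$ converges to the coefficient of $\lR^2$ in \eqref{eq:Sigma}, which is the stated non-zero number. Since $c_2$ is real-analytic on $(0,\infty)$, the claim on its zeros follows.

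\ref{it:range} The function $\Sigma$ is unbounded above on both sets $\U_\sharp^+$. On $\U^+\sub{top}$ let $w\to0$ and $\lR\to2\lS$, and on $\U^+\sub{triv}$ let $w\to0$ at $\lR=3\lS$. Put $n\sub{top}=1$ and $n\sub{triv}=0$, and let $s\ge n_\sharp$. Choose a compact path in $\U_\sharp^+$ from a point with $\lR=0$ to a point with $\Sigma>s$.

By \ref{it:limit}, for large $t$ the model is insulating along the whole path, and $2\pi\sig\sub{KM}>s$ at its end. At its start $2\pi\sig\sub{KM}$ is an integer, hence equal to $n_\sharp$ for large $t$. So the value $s$ is attained on the path. The Fu--Kane--Mele index is constant along gapped time-reversal symmetric paths, and it equals $2\pi\sig_{12}$ modulo $2$ when the spin is conserved \cite{KM,HK}. It is therefore $n_\sharp$ on the whole path. Negative values follow by reversing the sign of $\lS$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:levels}}\label{app:levels}

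\subsection{Eigenvalue counting}

For a finite set $\Lambda\subset\Cr$, let $H_\Lambda$ be the operator $\chi_\Lambda H\chi_\Lambda$ on $\ell^2(\Lambda)\otimes\C^2$. Let $\widetilde H$ be any of $H$, $H_0$, $H_\Lambda$. For $\im z>0$, the block $(\widetilde H-z)^{-1}(x,x)$ has the form $(\upsilon_x+Z)^{-1}$, where the $2\times2$ matrix $Z$ does not depend on $\upsilon_x$ and has negative imaginary part. Hence $\int_\R\im\tr(\upsilon+Z)^{-1}\dd\upsilon=2\pi$. Stone's formula gives the usual spectral averaging bound
\begin{equation}\label{eq:averaging}
\E_{\upsilon_x}\tr\Id_B(\widetilde H)(x,x)\le2K|B|
\end{equation}
for intervals $B$. By the Cauchy--Schwarz inequality, $Q_B(x,y)\le\tr\Pi(B)(x,x)+\tr\Pi(B)(y,y)$, and similarly for $Q^0_B$. This proves item \ref{it:weg}.

The eigenvalues of $H_\Lambda$ come in Kramers pairs. We call each pair a \emph{level}, and denote by $n(B)$ the number of levels in $B$, with multiplicity. For intervals $B\subset B'$ we claim that
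\begin{equation}\label{eq:minami}
\Prob\big(n(B)\ge1,\ n(B')\ge2\big)\le\E\big[n(B)(n(B')-1)\big]\le K^2|\Lambda|^2|B|\,|B'| .
\end{equation}
We follow the proof of \cite[Theorem 2.1]{CGK}. Let $n_x(B')$ be the count obtained when $\upsilon_x$ is replaced by an independent copy. This is a semidefinite perturbation of rank two, so it changes the number of eigenvalues in $B'$ by at most two, and the number of levels by at most one. Thus
\[
n(B)(n(B')-1)\le\frac12\sum_{x\in\Lambda}n_x(B')\,\tr\Id_B(H_\Lambda)(x,x).
\]
In each term, $n_x(B')$ does not depend on $\upsilon_x$. Average first over $\upsilon_x$ by \eqref{eq:averaging}, and then use $\E\,n_x(B')\le K|\Lambda||B'|$, which also follows from \eqref{eq:averaging}. This proves \eqref{eq:minami}.

\subsection{Reduction to finite volume}

As in \cite{KlMo}, we use localised eigenfunctions as approximate eigenfunctions in a box. Fix $y\in\Cr$ and $0<\eps\le\frac18$. By Definition \ref{def:mobility} there is a ball $\Lambda$ around $y$ with
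\[
2\le|\Lambda|\le C|\log\eps|^2,\qquad\sum_{z\notin\Lambda}\E\,Q(z,y)\le\eps^2 .
\]
Write $\Pi_E:=\Pi(\{E\})$. The spectrum in $\Delta$ is pure point, so for $B\subset\Delta$
\[
Q_B(x,y)=\sum_{E\in B}\sum_{s,s'}|\Pi_E(xs,ys')| .
\]
Consider an eigenvalue $E\in\Delta$ with $\psi:=\Pi_E\delta_{y\uparrow}\ne0$. Since $\Pi_E\delta_{y\downarrow}=\pm\Theta\psi$, no other eigenvalue contributes. Let $\pi_E$ be the projection onto the span of $\psi$ and $\Theta\psi$. It has rank two, and $\Pi_E(x,y)=\pi_E(x,y)$ for all $x$. Call $E$ \emph{good} if $\|(1-\chi_\Lambda)\psi\|\le\eps\|\psi\|$, and \emph{bad} otherwise.

For bad $E$ we have $\|\Pi_E\delta_{ys}\|\le\eps^{-1}\|(1-\chi_\Lambda)\Pi_E\delta_{ys}\|$. So the bad eigenvalues contribute at most $2\eps^{-1}\sum_{z\notin\Lambda}Q(z,y)$ to $Q(x,y)$, for any $x$. The expectation of this quantity is at most $2\eps$.

For good $E$, the vector $(1-\chi_\Lambda)\psi$ is orthogonal to its time reverse, and therefore
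\begin{equation}\label{eq:good}
\|(1-\chi_\Lambda)\pi_E\|\le\eps,\qquad\|(H_\Lambda-E)\chi_\Lambda\pi_E\|\le\eps\|H\| .
\end{equation}
The $\pi_E$ are mutually orthogonal, and $\tr(\chi_\Lambda\pi_E)\ge1$ for good $E$. So there are at most $2|\Lambda|$ good eigenvalues.

\begin{proof}[Proof of item \ref{it:min}]
Take $\eps=r^2$. Bad eigenvalues contribute at most $Cr^2$ to the expectation. Suppose that there are good eigenvalues $E\in B_r^-$ and $E'\in B_r^+$. By \eqref{eq:good}, the range of $\chi_\Lambda(\pi_E+\pi_{E'})$ has dimension four, and $\|(H_\Lambda-\mu)\phi\|\le Cr\|\phi\|$ on it. So $H_\Lambda$ has at least two levels in $[\mu-Cr,\mu+Cr]$. By \eqref{eq:minami}, this has probability at most $Cr^2|\log r|^4$. Since correlators are bounded, the claim follows.
\end{proof}

\begin{proof}[Proof of item \ref{it:flip}]
Take $\eps=\lambda^3\le\lambda r$, so that bad eigenvalues contribute at most $2\lambda r$. Let $B''$ be the closed interval with centre $\mu$ and radius $r+2\eps\|H\|\le Cr$. Let $\delta$ be the smallest distance between a level of $H_\Lambda$ in $B''$ and another level, with $\delta=\infty$ if $B''$ contains no level. Divide $B''$ into intervals of length at most $s$, and apply \eqref{eq:minami} to each of them and its $s$-neighbourhood. Since $\delta\le2\|H\|$ whenever it is finite, we obtain
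\begin{equation}\label{eq:spacing}
\Prob(\delta\le s)\le C|\Lambda|^2r\min\{s,1\}.
\end{equation}

We claim that $\|\pi_E\su{snc}\|\le C\min\{1,\lambda/\delta\}$ for every good $E\in B_r$. This is trivial if $\delta\le4\eps\|H\|$. Otherwise, by \eqref{eq:good} there is a level $e\in B''$ with $|e-E|\le2\eps\|H\|$, and all other levels are at distance at least $\delta/2$ from $E$. Let $\pi$ be the eigenprojection of $H_\Lambda$ at $e$, which has rank two. By \eqref{eq:good} and the equality of the ranks,
\[
\|\pi-\pi_E\|=\|(1-\pi)\pi_E\|\le\eps+2\eps\|H\|/\delta\le C\lambda/\delta .
\]
Moreover $(H_\Lambda-e)S_z\pi=[H_\Lambda,S_z]\pi$, so
\[
\|\pi\su{snc}\|=\|[\pi,S_z]\|=\|(1-\pi)S_z\pi\|\le\|V\|/\delta\le C\lambda/\delta .
\]
This proves the claim. By \eqref{eq:spacing}, the good eigenvalues therefore contribute to $\E\,Q\su{snc}_{B_r}(x,y)$ at most
\[
C|\Lambda|\int_0^1\Prob(\delta\le\lambda/u)\,\dd u\le C|\Lambda|^3r\lambda|\log\lambda|\le C\lambda r|\log\lambda|^7 .\qedhere
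\]
\end{proof}

\section{Proof of Proposition \ref{prop:dirac}}\label{app:dirac}

In this appendix we write $\nu:=\lS$, $\lambda:=\lR$ and $r:=\sqrt{w^2+\lambda^2}$. The integral converges locally uniformly on $\U$, because $\B\sub D=O(|q|^{-3})$. By symmetry and continuity we may thus assume $\nu,w,\lambda>0$ and $\lambda\ne2\nu$.

\subsection{Reduction to a radial integral}

Write $z=\rho\ee^{\ii\varphi}$ in \eqref{eq:dirac}, so that $\dd q_1\wedge\dd q_2=-\rho\,\dd\rho\wedge\dd\varphi$. With $N_c:=\mathrm{diag}(1,0,0,-1)$ and $N_s:=\frac12\mathrm{diag}(1,0,0,1)$, we have
\[
\partial_\varphi H\sub D=\ii[N_c,H\sub D],\qquad S_z\partial_\varphi H\sub D=\ii[N_s,H\sub D].
\]
Let $P$ denote the projection onto the two lowest eigenvalues. By first-order perturbation theory, $\F_H(Y,\ii[N,H])$ is the derivative of $\tr(NP)$ when $H$ varies in the direction $Y$. So we consider the family
\[
H\sub D+\varsigma\,S_z\partial_\rho H\sub D+hN_c ,
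\]
in which the two hoppings have moduli $\rho\pm\varsigma/2$. Since $\F_H$ is antisymmetric,
\[
\B\sub D=-\frac1{2\rho}\big[\partial_\varsigma\tr(N_cP)+\partial_\rho\tr(N_sP)\big]_{\varsigma=h=0},
\]
and this does not depend on $\varphi$.

As $\rho\to\infty$, $\tr(N_sP)\to\frac12$. At $\rho=0$ the occupied eigenvalues are $-\nu-w$ and $-\nu+w$ on $\U\sub{top}$, where $\tr(N_sP)=1$. They are $-\nu-w$ and $\nu-r$ on $\U\sub{triv}$, where $\tr(N_sP)=\frac12$. Using $\tr(N_cP)=\partial_h(E_1+E_2)$, we obtain
\begin{equation}\label{eq:radial}
\frac1\pi\int_{\R^2}\B\sub D\,\dd q=\tfrac12\Id_{\U\sub{top}}-\mathcal I'(0),\qquad\mathcal I(h):=\int_0^\infty\partial_\varsigma(E_1+E_2)\big|_{\varsigma=0}\,\dd\rho .
\end{equation}
The convergence of $\mathcal I(h)$ is shown below. We may exchange $\partial_h$ with the integral because $\partial_\varsigma\tr(N_cP)=O(\rho^{-2})$, uniformly for small $h$. Indeed, for large $\rho$, $\tr(N_cP)$ is a smooth function of $\varsigma/\rho$ and of $(\nu,w,\lambda,h)/\rho$, and it vanishes when the latter argument does.

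\subsection{An explicit primitive}

Fix a small $h$, and put $w_h:=w-h$ and $\ell:=\sqrt{\lambda^2+h^2}$. Let $c_1,\dots,c_4$ be the diagonal entries of our matrix minus $E$. Its characteristic polynomial is
\[
D=\big(c_1c_2-(\rho+\tfrac\varsigma2)^2\big)\big(c_3c_4-(\rho-\tfrac\varsigma2)^2\big)-\lambda^2c_1c_4 ,
\]
with $c_1c_4=(E+\nu)^2-w_h^2$. Introduce
\begin{align*}
y&:=\rho^2-\tfrac12(c_1c_2+c_3c_4)=\rho^2+ww_h+\nu^2-E^2,\\
s&:=\ell(E+\nu)+2\nu hw_h/\ell,\\
b&:=\tfrac12(c_1c_2-c_3c_4)=-2\nu w_h-h(E+\nu)=-\frac h\ell\,s-\frac{2\nu w_h\lambda^2}{\ell^2}.
\end{align*}
At $\varsigma=0$ we find
\begin{gather*}
D=y^2-b^2-\lambda^2c_1c_4=y^2-s^2-\kappa,\qquad\kappa:=\frac{w_h^2\lambda^2}{\ell^2}(4\nu^2-\ell^2)\ne0,\\
\partial_\varsigma D=2\rho b,\qquad\partial_\rho D=4\rho y .
\end{gather*}

For $\rho>0$ the matrix is tridiagonal with non-zero off-diagonal entries, so its eigenvalues are simple and analytic. Let $y_n,s_n,b_n$ be the values at $E=E_n(\rho)$. Implicit differentiation gives $2y_n\partial_\varsigma E_n=b_n\partial_\rho E_n$. Since $y_n^2-s_n^2=\kappa\ne0$, the function $\theta_n:=\log|y_n+s_n|$ is well defined, and
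\[
\partial_\rho y_n=s_n\,\partial_\rho\theta_n,\qquad\ell\,\partial_\rho E_n=\partial_\rho s_n=y_n\,\partial_\rho\theta_n .
\]
The analytic function $y_n$ is unbounded, so its zeros are isolated. Hence $\partial_\varsigma E_n=b_n\partial_\rho\theta_n/(2\ell)$ for all $\rho>0$. Inserting the last expression for $b$ and summing over $n=1,2$, we get
\begin{equation}\label{eq:primitive}
\mathcal I(h)=\Phi(0)-\Phi(\infty),\qquad\Phi(\rho):=\frac h{2\ell^2}(y_1+y_2)+\frac{\nu w_h\lambda^2}{\ell^3}(\theta_1+\theta_2).
\end{equation}

\subsection{Boundary values}

As $\rho\to\infty$, for $n=1,2$ we have $E_n=-\rho+O(1)$, $s_n=-\ell\rho+O(1)$ and $|y_n|=|s_n|+o(1)$. The derivative $\partial_ED=-4Ey-2\ell s$ then has the sign of $y$. It is negative at $E_1$ and positive at $E_2$, so $y_1=s_1+o(1)$ and $y_2=-s_2+o(1)$. From $y_2-y_1=E_1^2-E_2^2$ we deduce that $E_2-E_1\to\ell$. Therefore
\[
y_1+y_2\to-\ell^2,\qquad\theta_1+\theta_2=\log\Big|\kappa\,\frac{y_1+s_1}{y_2-s_2}\Big|\to\log|\kappa| .
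\]
Note that $\kappa=w_h^2(4\nu^2-\lambda^2)+O(h^2)$.

At $\rho=0$ the relevant values are, up to $O(h^2)$,
\[
\begin{array}{c|c|c}
E&y&y+s\\ \hline
-\nu-w_h&-w_h(2\nu-h)&-w_h(2\nu+\lambda)(1-h/\lambda)\\
-\nu+w_h&w_h(2\nu+h)&w_h(2\nu+\lambda)(1+h/\lambda)\\
\nu-r&2\nu r-\lambda^2-hw&(2\nu-\lambda)(r+\lambda+hw/\lambda)
\end{array}
\]
On $\U\sub{top}$ the first two rows are occupied, and \eqref{eq:primitive} gives
\[
\mathcal I(h)=\frac h2+\frac{\nu w_h}\lambda\log\frac{2\nu+\lambda}{2\nu-\lambda}+O(h^2).
\]
Thus $\frac12-\mathcal I'(0)=\frac{2\nu}\lambda\artanh\frac\lambda{2\nu}$, which by \eqref{eq:radial} is the first case of \eqref{eq:Sigma}.

On $\U\sub{triv}$ the first and the third rows are occupied, and
\[
\mathcal I(h)=\frac{h\nu(r-w)}{\lambda^2}+\frac{\nu w_h}\lambda\log\frac{(1-h/\lambda)(r+\lambda+hw/\lambda)}{w_h}+O(h^2).
\]
Since $w/(r+\lambda)=(r-\lambda)/w$, the logarithm equals $\log\frac{r+\lambda}w+h\frac{r-w}{\lambda w}+O(h^2)$. Hence
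\[
-\mathcal I'(0)=\frac\nu\lambda\log\frac{r+\lambda}w-\frac{2\nu(r-w)}{\lambda^2}.
\]
With $m=w+r$ we have $(r+\lambda)/w=(m+\lambda)/(m-\lambda)$ and $(r-w)/\lambda^2=1/m$. This is the second case of \eqref{eq:Sigma}. \qed

\end{document}
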